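\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,total={164mm,237mm},left=23mm,top=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\SmallN}{\mathrm{Small}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Short Proofs of Scaling-Window Bounds for Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carenini proved an abstract bound on the scaling window of a monotone event, and deduced that
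random $k$-SAT and several related problems have windows of order at most $n/\log n$. We give
short proofs of both results, independent of each other. For $k$-SAT we delete one variable and
bound the time lost to each of its clauses by the cumulative hazard of the remaining formula. This
removes the clause-replacement step of earlier proofs and yields the known polynomial bound
$O(n^{1/2+1/k})$. The same method covers atomic constraint satisfaction problems, signed
Not-All-Equal-$k$-SAT and hypergraph two-colourability. For the abstract theorem, a third-moment
computation takes the place of the theorem of Keevash, Lifshitz, Long, and Minzer.
\end{abstract}

\maketitle

\section{Introduction}

As constraints are added to a large random system, it usually changes from very probably solvable
to very probably unsolvable within a short stretch. Transitions of this kind have been studied
since the work of Erd\H{o}s and R\'enyi~\cite{ER}, and the length of the stretch is called the
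scaling window. For random $2$-SAT its order was found by Bollob\'as, Borgs, Chayes, Kim, and
Wilson~\cite{BBCKW}. For random $k$-SAT on $n$ variables with $k\ge3$, Friedgut~\cite{Friedgut}
showed that the window is $o(n)$ clauses, and Wilson~\cite{Wilson} that it is $\Omega(\sqrt n)$.

Carenini~\cite{Car1} obtained the bound $O(n/\log n)$. She first derived an abstract window
theorem from the sharp form of Bourgain's theorem due to Keevash, Lifshitz, Long, and
Minzer~\cite{KLLM}. She then verified its hypotheses for atomic constraint satisfaction problems
(CSPs), which include $k$-SAT, for signed Not-All-Equal-$k$-SAT (NAE-$k$-SAT), and for hypergraph
two-colourability (Property~B). The verification uses a count of small unsatisfiable instances, a
classification of exceptional fibres, and the replacement of short constraints by blocks of random
ones.

Stronger bounds followed. Carenini~\cite{Car2} improved the $k$-SAT window to $O(n^{1/2+1/k})$,
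which settled the satisfiability conjecture. OpenAI gave another proof~\cite{OAI1}, and showed that
the time at which the formula becomes unsatisfiable has variance $\Theta(n)$~\cite{OAI2,OAI3}.
Zakharov~\cite{Zak} adapted~\cite{OAI1} to NAE-$k$-SAT and Property~B. The simplest earlier proof
that we know is that of~\cite{OAI1}, as presented by Gamarnik~\cite{Gam}. It deletes a clause,
bounds the resulting delay in terms of the number of frozen variables, and controls that number by
a second deletion, this time of a variable. Each shortened clause is then replaced by about
$n^{1/k}$ fresh $k$-clauses, and the resulting satisfiability probabilities are telescoped over
the number of clauses.

Our proof for $k$-SAT has one deletion and no replacement. We follow the formula along a single
trajectory. The time lost to a random $(k-1)$-clause is an integral along this trajectory, and we
compare it with the integral of the rate at which the formula becomes unsatisfiable. The second
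integral, the cumulative hazard, has bounded moments for any process. The argument occupies
Sections~\ref{sec:delete} and~\ref{sec:atomic}, and the only result it quotes is the Efron--Stein
inequality. Section~\ref{sec:nae} extends it to NAE-$k$-SAT and Property~B.

Although the applications no longer need the abstract theorem, we also prove it in full, in
Section~\ref{sec:abstract}. We quote neither Bourgain's theorem nor a hypercontractive inequality.
The analytic input comes from expanding a third moment and applying
$\tr Z^3\le(\tr Z^2)^{3/2}$ to a symmetric matrix.

Our contribution lies in the proofs, and several ingredients are borrowed. The comparison of short
and full clauses goes back to~\cite{Friedgut}, and is made through frozen variables
in~\cite{Car1}. The use of both values of a deleted variable is due to Carenini~\cite{Car2}; see
Panchenko's account~\cite{Pan}. The Efron--Stein inequality is applied to a capped hitting time
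in~\cite{OAI1}, and the equivalence classes of Section~\ref{sec:nae} appear in~\cite{Zak}. In
Section~\ref{sec:abstract}, the pruning of small witnesses is from~\cite{Car1}, and the passage
from a moment bound to an influence bound follows~\cite{KKL,KLLM}.

\section{Preliminaries and overview of the main theorems}
\label{sec:prelim}

Let $\Omega$ be a set of size $N$ and let $\F\subseteq2^\Omega$ be a nontrivial monotone event.
Both depend on a parameter $n$, which is always taken to be sufficiently large. We write
$X\sim\mu_p$ for a random subset containing each element independently with probability $p$, and
define $p_\alpha$ by $\mu_{p_\alpha}(\F)=\alpha$. Fix $0<\eta<1/2$, call $p$ \emph{central} if
$p_\eta\le p\le p_{1-\eta}$, and put
$$
 W=N(p_{1-\eta}-p_\eta),\qquad M=Np_{1-\eta},\qquad V=\min_{p\text{ central}}Np(1-p).
$$
The quantity $W$ is the \emph{window}. A \emph{witness} is a minimal member of $\F$, and
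$\SmallN_s$ is the event of containing a witness of size at most $s$. The \emph{boost} of a set
$A\subseteq\Omega$ is
$$
 \beta_p(\F,A)=\Prob(X\notin\F,\ X\cup A\in\F),\qquad X\sim\mu_p .
$$

\begin{defn}[Simulable clean boosters~\cite{Car1}]
The event $\F$ has \emph{simulable clean boosters} if for each $C_0>0$ there are $C_1,c_1>0$ with
the following property. Suppose that $p$ is central, $1\le K\le c_1\log V$, and $A\notin\F$
satisfies $|A|\le C_0K$ and $\beta_p(\F,A)\ge e^{-C_0K}$. Then there are a finite set $\Omega'$
with $|\Omega'|p(1-p)\ge c_1V$, a monotone event $\mathcal H\subseteq2^{\Omega'}$ and an integer
$D\le e^{C_1K}$, such that adding $D$ independent uniform elements to a $\mu_p$-random subset of
$\Omega'$ raises the probability of $\mathcal H$ by at least $e^{-C_1K}$.
\end{defn}

\begin{thm}[Abstract window theorem]
\label{thm:abstract}
Suppose that $V\to\infty$, that $p_{1-\eta}\le1/2$, and that
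\begin{enumerate}[label=(\roman*)]
\item for some constants $B,C,c>0$, we have $\mu_p(\SmallN_{BK})\le e^{-CK}$ for all central $p$
and all $1\le K\le c\log V$;
\item $\F$ has simulable clean boosters.
\end{enumerate}
Then $W=O(M/\log V)$.
\end{thm}

This is \cite[Theorem~2.5]{Car1}, without the lower bounds imposed there on $B$ and $C$.

We turn to the concrete models. Fix $q,k\ge2$, and let the variables $x_1,\dots,x_n$ take values in
$[q]=\{0,\dots,q-1\}$. A constraint consists of $k$ distinct variables and a set of forbidden
patterns on them. An \emph{atomic} constraint forbids any one pattern, so that $q=2$ gives
$k$-SAT. The other two models have $q=2$. A \emph{signed NAE} constraint forbids any one pair of
complementary patterns, and a \emph{Property~B} constraint forbids the two constant patterns. In
each model $\Omega$ is the set of all constraints and $\F$ is the family of unsatisfiable subsets.

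One may also draw exactly $m$ uniform constraints, with or without replacement. The window is then
$m_{1-\eta}-m_\eta$, where $m_\alpha$ is the least $m$ that gives unsatisfiability with
probability at least $\alpha$.

\begin{thm}[Windows of random CSPs]
\label{thm:csp}
In the product model and in both fixed-size models, the window is
\begin{enumerate}[label=(\roman*)]
\item $O(n^{1/2+1/k})$ for atomic CSPs with $k\ge3$, and in particular for $k$-SAT;
\item $O(n^{3/4})$ for atomic CSPs with $k=2$ and $q\ge3$;
\item $O(n^{11/12}\sqrt{\log n})$ for signed NAE-$k$-SAT and Property~B with $k\ge3$.
\end{enumerate}
In particular, each of these windows is $O(n/\log n)$.
\end{thm}

These are all the models for which~\cite{Car1} obtains the bound $O(n/\log n)$. That paper reaches
them through an intermediate criterion for forbidden-pattern systems, which we neither use nor
reprove.

One process contains all three ways of sampling. Let each constraint arrive at the times of its own
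Poisson process of rate $1/N$, and let $\Phi_t$ be the set of constraints that have arrived by time
$t$. Put
$$
 t_*=q(2q)^kn,\qquad T=\min\bigl\{t_*,\ \inf\{t:\Phi_t\text{ is unsatisfiable}\}\bigr\}.
$$

\begin{prop}[Transfer from variance to windows]
\label{prop:transfer}
All three windows are $O(\sqrt{\Var T}+\sqrt n)$.
\end{prop}

\begin{proof}
In each model every assignment violates at least $(2q)^{-k}N$ constraints; for Property~B, use the
larger colour class. Hence $\Phi_{t_*}$ is satisfiable with probability at most
$q^ne^{-qn}=o(1)$. Together with Chebyshev's inequality, this gives times
$0\le t_-\le t_+\le t_*$ with $t_+-t_-=O(\sqrt{\Var T}+1)$ and
$$
 \Prob(\Phi_{t_-}\in\F)\le\eta/4,\qquad \Prob(\Phi_{t_+}\in\F)\ge1-\eta/4 .
$$
The law of $\Phi_t$ is $\mu_p$ with $p=1-e^{-t/N}$, so $W\le t_+-t_-$.

The first $m$ arrivals, and the first $m$ distinct arrivals, have the two fixed-size laws. Let
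$\nu(t)$ be the corresponding number of arrivals by time $t$. It is Poisson or binomial, with
$\Var\nu(t_\pm)\le t_*$ and $\E\nu(t_+)-\E\nu(t_-)\le t_+-t_-$. Thus each of $\nu(t_\pm)$ is within
$w=2\sqrt{t_*/\eta}$ of its mean with probability at least $1-\eta/4$. It follows that
$m_\eta\ge\E\nu(t_-)-w$ and $m_{1-\eta}\le\E\nu(t_+)+w+1$.
\end{proof}

\subsection{Overview of the proofs}

The hypotheses of Theorem~\ref{thm:abstract} imply that, once small witnesses are discarded, every
set of size $o(\log V)$ has polynomially small boost. A third-moment bound then pushes almost all
the variance of the event to Fourier levels $\Omega(\log V)$, which forces a steep threshold.

For $k$-SAT, let $\Delta$ be the increase in $T$ when the clauses containing $x_n$ are ignored.
Setting $x_n=b$ instead leaves $O(1)$ random $(k-1)$-clauses, which cost some time
$D_b\ge\Delta$. The costs $D_0$ and $D_1$ come from disjoint sets of clauses, so they are
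independent given the process $\Psi$ of clauses avoiding $x_n$. The hazard bound shows that
$\E[D_b\mid\Psi]$ is $O(n^{1/k})$ in $L^2$. The whole proof is then the chain
$$
 \Var T\le n\,\E\Delta^2\le n\,\E[D_0D_1]=n\,\bigl\|\E[D_0\mid\Psi]\bigr\|_2^2=O(n^{1+2/k}).
$$

\section{Proof of the abstract theorem}
\label{sec:abstract}

We use the standard $p$-biased Fourier expansion~\cite[Section~8.4]{OD}. Let $0<p\le1/2$ and
$\sigma^2=p(1-p)$. The functions $\chi_S=\prod_{i\in S}(x_i-p)/\sigma$ form an orthonormal basis of
$L^2(\mu_p)$, and we write $u=\sum_S\hat u(S)\chi_S$. Put $\partial_iu=u|_{x_i=1}-u|_{x_i=0}$ and
$\partial_J=\prod_{i\in J}\partial_i$, so that
\begin{equation}
\label{eq:derivative}
 \partial_Ju=\sigma^{-|J|}\sum_{S\supseteq J}\hat u(S)\chi_{S\setminus J}.
\end{equation}
Let $\rho=1/5$ and $Uu=\sum_S\rho^{|S|}\hat u(S)\chi_S$. This operator averages $u$ after
resampling each coordinate with probability $1-\rho$, so it preserves nonnegativity.

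The next lemma is a cubic analogue of the global hypercontractive inequality of~\cite{KLLM}. Direct
expansions of moments were used for a similar purpose in~\cite{KMMS}.

\begin{lem}[Third-moment bound]
\label{lem:cube}
Every $u\colon2^\Omega\to\mathbb R$ satisfies
$\E(Uu)^3\le\|u\|_2^2\,\max_J\rho^{|J|}\|\partial_Ju\|_2$.
\end{lem}

\begin{proof}
The expectation $\E\chi_{S_1}\chi_{S_2}\chi_{S_3}$ vanishes if some coordinate lies in exactly one
of the three sets. Otherwise the sets are $J\cup P\cup Q$, $J\cup Q\cup R$ and $J\cup R\cup P$ for
unique disjoint $J,P,Q,R$, and the expectation is $((1-2p)/\sigma)^{|J|}\in[0,\sigma^{-|J|}]$.
Define a symmetric matrix by
$$
 Z_J(P,Q)=\rho^{|J\cup P\cup Q|}\,|\hat u(J\cup P\cup Q)|
$$
when $J,P,Q$ are disjoint, and $Z_J(P,Q)=0$ otherwise. Put $z_J=(\tr Z_J^2)^{1/2}$. Expanding the
cube gives
$$
 \E(Uu)^3\le\sum_J\sigma^{-|J|}\tr Z_J^3\le\sum_J\sigma^{-|J|}z_J^3,
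 \qquad
 z_J^2=\sum_{S\supseteq J}2^{|S\setminus J|}\rho^{2|S|}\hat u(S)^2 .
$$
Since $2\rho^2\le1$, \eqref{eq:derivative} gives
$\sigma^{-|J|}z_J\le\rho^{|J|}\|\partial_Ju\|_2$. Finally,
$\sum_Jz_J^2=\sum_S(3\rho^2)^{|S|}\hat u(S)^2\le\|u\|_2^2$.
\end{proof}

From this we derive the form of the sharp Bourgain theorem~\cite{KLLM} that we need.

\begin{prop}[Small boosts force a steep threshold]
\label{prop:steep}
Let $K$ exceed a suitable absolute constant and let $0<p\le1/2$. If $\G$ is monotone and
$\beta_p(\G,J)\le2e^{|J|-K}$ for every $J$, then
$$
 p\,\frac{d}{dp}\mu_p(\G)\ge\frac K{13}\,\mu_p(\G)\bigl(1-\mu_p(\G)\bigr).
$$
\end{prop}

\begin{proof}
Let $g$ be the indicator of $\G$, fix $i$, and put $u=\partial_ig$, which takes values in
$\{0,1\}$. If $i\in J$ then $\partial_Ju=0$. Otherwise let $J'=J\cup\{i\}$. Then
$|\partial_Ju|\le2^{|J|}$, and by monotonicity $\partial_Ju(X)=0$ unless $X\setminus J'\notin\G$
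and $X\cup J'\in\G$. This event is independent of $X\cap J'$, which is empty with probability at
least $2^{-|J'|}$, so its probability is at most $2^{|J'|}\beta_p(\G,J')$. Hence
$$
 \|\partial_Ju\|_2^2\le4e\,(8e)^{|J|}e^{-K}\le16\cdot25^{|J|}e^{-K}.
$$
H\"older's inequality and Lemma~\ref{lem:cube} now give
$$
 \langle u,Uu\rangle\le\|u\|_{3/2}\|Uu\|_3
 \le(\E u)^{2/3}\bigl(4e^{-K/2}\,\E u\bigr)^{1/3}\le2e^{-K/6}\,\E u .
$$
Multiply by $\sigma^2$ and sum over $i$. By \eqref{eq:derivative} and $\E u=\E u^2$, we obtain
$$
 \sum_{S\ne\varnothing}5^{-|S|}\hat g(S)^2\le2e^{-K/6}I,
 \quad\text{where}\quad
 I=\sum_S|S|\,\hat g(S)^2=\sigma^2\sum_i\E\,\partial_ig=\sigma^2\frac d{dp}\mu_p(\G).
$$
Splitting the levels at $K/12$ and using $5<e^2$, we find that for large $K$
$$
 \Var g=\sum_{S\ne\varnothing}\hat g(S)^2
 \le\Bigl(2\cdot5^{K/12}e^{-K/6}+\frac{12}K\Bigr)I\le\frac{13}K\,I .
$$
Since $\sigma^2\le p$, the result follows.
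\end{proof}

\begin{lem}[Adding random elements]
\label{lem:add}
Adding $D$ independent uniform elements to a $\mu_p$-random subset of an $N'$-element set changes
the probability of any event by at most $D/\sqrt{N'p}$.
\end{lem}

\begin{proof}
After one addition, a set $x$ has probability $\mu_p(x)|x|/(N'p)$. The total variation distance
from $\mu_p$ is therefore $\frac12\E\bigl||X|/(N'p)-1\bigr|\le1/\sqrt{N'p}$. Markov kernels
contract total variation, so each further addition moves the law by at most the same amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Take $C_1,c_1$ from hypothesis~(ii) with $C_0=1$. Put $K=a\log V$, where
$a=\min\{Bc,Cc,c_1,1/(5C_1)\}$, and let $p$ be central. Hypothesis~(i), applied at $c\log V$, gives
$\mu_p(\SmallN_K)\le e^{-K}$. Moreover,
\begin{equation}
\label{eq:no-clean}
 \beta_p(\F,A)<e^{-K}\qquad\text{whenever }A\notin\F\text{ and }|A|\le K .
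\end{equation}
Otherwise hypothesis~(ii) and Lemma~\ref{lem:add} would give $e^{-C_1K}\le e^{C_1K}/\sqrt{c_1V}$,
and so $\sqrt{c_1V}\le V^{2/5}$, which is false for large $V$.

Let $\G\subseteq\F$ be the event of containing a witness of size greater than $K$. Since
$\F\setminus\G\subseteq\SmallN_K$, we have $\eta/2\le\mu_p(\G)\le1-\eta$. Suppose that $|J|\le K$,
$X\notin\G$ and $X\cup J\in\G$. If $X\notin\SmallN_K$, then $X\notin\F$, while $X\cup J$ contains
a witness $Y$ with $|Y|>K$. The set $A=Y\cap J$ is a proper subset of $Y$, so $A\notin\F$, and
$X\cup A\in\F$. Summing \eqref{eq:no-clean} over $A\subseteq J$ gives
$$
 \beta_p(\G,J)\le(1+2^{|J|})e^{-K}\le2e^{|J|-K}.
$$
The final bound is trivial when $|J|>K$. Proposition~\ref{prop:steep} therefore shows that
$\frac d{dp}\mu_p(\G)\ge\eta K/(52\,p_{1-\eta})$ for every central $p$. Integrating over the central
interval gives $W\le52M/(\eta K)$.
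\end{proof}

\section{Variable deletion and the cumulative hazard}
\label{sec:delete}

We now begin the proof of Theorem~\ref{thm:csp}, which uses nothing from
Section~\ref{sec:abstract}. From here on, constants depend only on $q$ and $k$.

The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} states that if $Z$ is a bounded function of
independent random objects $\xi_1,\dots,\xi_n$, and $Z_v$ is a bounded function of those other than
$\xi_v$, then $\Var Z\le\sum_v\E(Z-Z_v)^2$. Let $\xi_v$ consist of the arrival times of the
constraints whose first variable is $x_v$. Let $T_v\ge T$ be defined like $T$, but ignoring every
constraint that contains $x_v$. By symmetry,
\begin{equation}
\label{eq:ES}
 \Var T\le n\,\E\Delta^2,\qquad\text{where }\Delta=T_n-T .
\end{equation}

Let $\Psi$ be the whole arrival process of the constraints avoiding $x_n$, and let
$\Q=[q]^{n-1}$. For $B\subseteq\Q$, let $B_t$ be the set of points of $B$ that satisfy every
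constraint of $\Psi$ up to time $t$. The \emph{lifetime} of $B$ is
$$
 \tau(B)=\min\bigl\{t_*,\ \inf\{t:B_t=\varnothing\}\bigr\},
$$
so that $T_n=\tau(\Q)$. For nonempty $R\subseteq\Q$, let $Nh(R)$ be the number of constraints that
avoid $x_n$ and are violated by every point of $R$. While $B_t$ is nonempty, it becomes empty at
rate $h(B_t)$. The \emph{cumulative hazard} of $B$ is
$$
 H(B)=\int_0^{\tau(B)}h(B_t)\,dt .
$$
The following bound is classical.

\begin{lem}[Moments of the cumulative hazard]
\label{lem:hazard}
For every fixed $B\subseteq\Q$ and every integer $r\ge1$, we have $\E H(B)^r\le r!$.
\end{lem}

\begin{proof}
Put $h_t=h(B_t)$ for $t<\tau(B)$, and $h_t=0$ afterwards. Given the arrivals up to time $s$, the
expectation of $\int_s^{t_*}h_t\,dt$ is the probability that $B_t$ becomes empty during $(s,t_*]$,
and so it is at most $1$. Now write
$H(B)^r=r!\int_{t_1<\dots<t_r}h_{t_1}\cdots h_{t_r}\,dt_1\cdots dt_r$, and integrate out
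$t_r,\dots,t_1$ in turn.
\end{proof}

The next lemma takes the place of clause replacement. Its parameter $L$ is needed only for
Theorem~\ref{thm:csp}(ii). Elsewhere $L=t_*$, and the truncation has no effect.

\begin{lem}[Loss of lifetime]
\label{lem:loss}
Let $L,\lambda>0$, and let $A$ be a random subset of $\Q$, independent of $\Psi$, such that
\begin{equation}
\label{eq:compare}
 \Prob(R\subseteq A)\le\lambda\bigl(1/L+h(R)\bigr)
 \qquad\text{for every nonempty }R\subseteq\Q .
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item For every fixed $B\subseteq\Q$,
$$
 \E\bigl[\min\{\tau(B)-\tau(B\setminus A),L\}\bigm|\Psi\bigr]\le\lambda\bigl(1+H(B)\bigr).
$$
\item Let $A_1,A_2,\dots$ be copies of $A$ and let $d\ge0$ be a random integer, all independent of
one another and of $\Psi$. Then $D=\tau(\Q)-\tau(\Q\setminus(A_1\cup\dots\cup A_d))$ satisfies
$$
 \bigl\|\E[\min\{D,L\}\mid\Psi]\bigr\|_r\le(1+r)\lambda\,\E d
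 \qquad\text{for every integer }r\ge1 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
For $t<\tau(B)$, we have $\tau(B\setminus A)\le t$ exactly when $B_t\subseteq A$. Hence
$$
 \min\{\tau(B)-\tau(B\setminus A),L\}
 =\int_{(\tau(B)-L)_+}^{\tau(B)}\mathbf 1\{B_t\subseteq A\}\,dt .
$$
Averaging over $A$ and applying \eqref{eq:compare} to $R=B_t$ proves~(a).

For~(b), put $B^i=\Q\setminus(A_1\cup\dots\cup A_i)$. Then $\min\{D,L\}$ is at most
$\sum_{i=1}^d\min\{\tau(B^{i-1})-\tau(B^i),L\}$, and (a) gives
$$
 \E[\min\{D,L\}\mid\Psi]\le\lambda\sum_{i\ge1}\Prob(d\ge i)\,\E\bigl[1+H(B^{i-1})\bigm|\Psi\bigr].
$$
Since $B^{i-1}$ is independent of $\Psi$, Jensen's inequality and Lemma~\ref{lem:hazard} bound the
$L^r$ norm of each conditional expectation on the right by $1+(r!)^{1/r}\le1+r$.
\end{proof}

\section{Random \texorpdfstring{$k$}{k}-SAT and atomic CSPs}
\label{sec:atomic}

\begin{lem}[Short atomic constraints]
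\label{lem:atomic}
In the atomic model, let $A$ be a uniformly random subcube of $\Q$ of codimension $k-1$. For every
$1\le L\le t_*$, condition \eqref{eq:compare} holds with $\lambda=2qL^{1/k}$.
\end{lem}

\begin{proof}
Let $\ell$ be the number of coordinates that are constant on $R$. Then
$$
 \Prob(R\subseteq A)=\frac{\binom\ell{k-1}}{q^{k-1}\binom{n-1}{k-1}}
 \le\Bigl(\frac\ell n\Bigr)^{k-1},
 \qquad
 h(R)=\frac{\binom\ell k}{q^k\binom nk}=\frac{\ell-k+1}{qn}\,\Prob(R\subseteq A).
$$
If $\ell\le nL^{-1/k}$, the first formula gives $\Prob(R\subseteq A)\le L^{1/k}/L$. Otherwise
$\ell\ge2k$, since $n$ is large, and the second gives $\Prob(R\subseteq A)\le2qL^{1/k}h(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}(i) and (ii)]
For $b\in[q]$, consider the arrivals up to time $t_*$ of constraints that contain $x_n$ and whose
forbidden pattern has $x_n=b$. Their number is Poisson with mean $kt_*/(qn)=O(1)$. When $x_n=b$,
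they forbid independent uniform subcubes of $\Q$ of codimension $k-1$, and every other constraint
containing $x_n$ is satisfied. Let $E^b\subseteq\Q$ be the complement of the union of these
subcubes, and put $D_b=\tau(\Q)-\tau(E^b)$.

If $t<\tau(E^b)$ and $y\in E^b_t$, then $(y,b)$ satisfies $\Phi_t$. Thus $T\ge\tau(E^b)$, that is,
$\Delta\le D_b$ for every $b$. Different values of $b$ involve disjoint sets of constraints, so the
$D_b$ are independent and identically distributed given $\Psi$.

If $k\ge3$, Lemmas~\ref{lem:loss}(b) and~\ref{lem:atomic} with $L=t_*$ give
$$
 \E\Delta^2\le\E[D_0D_1]=\bigl\|\E[D_0\mid\Psi]\bigr\|_2^2=O(n^{2/k}).
$$
If $k=2$ and $q\ge3$, we use three values of $b$. For $1\le L\le t_*$, Markov's inequality and the
same lemmas give
$$
 \Prob(\Delta>L)\le\E\bigl[\Prob(D_0>L\mid\Psi)^3\bigr]
 \le L^{-3}\bigl\|\E[\min\{D_0,L\}\mid\Psi]\bigr\|_3^3=O(L^{-3/2}),
$$
so $\E\Delta^2=\int_0^{t_*}2L\,\Prob(\Delta>L)\,dL=O(\sqrt n)$. In both cases \eqref{eq:ES} and
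Proposition~\ref{prop:transfer} complete the proof.
\end{proof}

\section{Random signed NAE-\texorpdfstring{$k$}{k}-SAT and hypergraph two-colourability}
\label{sec:nae}

In these two models the same constraints act on both values of $x_n$, so the independence used
above is lost. We use instead the fact that any one constraint can be satisfied by choosing $x_n$.
Let $k\ge3$. For a uniformly random constraint $c$ containing $x_n$, put
$$
 A=\{y\in\Q:(y,0)\text{ violates }c\},\qquad
 A^*=\{y\in\Q:(y,0)\text{ or }(y,1)\text{ violates }c\}.
$$

\begin{lem}[Short symmetric constraints]
\label{lem:nae}
With $L=t_*$, condition \eqref{eq:compare} holds for $A$ with $\lambda=O(n^{1/k})$, and for $A^*$
with $\lambda=O(n^{1/(k-1)})$.
\end{lem}

\begin{proof}
Call two coordinates $v,w$ equivalent if $y_v\oplus y_w$ is constant on $R$ (for NAE), or is zero on
$R$ (for Property~B). Let the classes have sizes $f_1n,f_2n,\dots$, so that $\sum_if_i\le1$. Every
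$k$-set inside a class carries a constraint violated by all of $R$. Hence
$\sum_{i:f_i>\varepsilon}f_i^k=O(h(R))$ whenever $\varepsilon\ge2k/n$.

If $R\subseteq A^*$, the other $k-1$ variables of $c$ lie in a common class. If $R\subseteq A$, they
are moreover constant on $R$ (for NAE), or zero on $R$ (for Property~B), and all coordinates with
this property lie in a single class. Separating the classes with $f_i\le\varepsilon$ from the
others, we obtain
\begin{align*}
 \Prob(R\subseteq A)&=O\bigl(\max\nolimits_if_i^{k-1}\bigr)
   =O\bigl(\varepsilon^{k-1}+h(R)/\varepsilon\bigr),\\
 \Prob(R\subseteq A^*)&=O\bigl(\textstyle\sum_if_i^{k-1}\bigr)
   =O\bigl(\varepsilon^{k-2}+h(R)/\varepsilon\bigr).
\end{align*}
Take $\varepsilon=t_*^{-1/k}$ in the first line and $\varepsilon=t_*^{-1/(k-1)}$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}(iii)]
Condition on the number $d$ of arrivals up to time $t_*$ that contain $x_n$; it is Poisson with mean
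$O(1)$. These are independent uniform constraints $c_1,\dots,c_d$, with associated sets $A_i$ and
$A_i^*$. Put
$$
 B^i=\Q\setminus\bigcup_{j\le i}A_j,\qquad
 \delta_i=\tau(B^{i-1})-\tau(B^i),\qquad
 D_i=\tau(\Q)-\tau\Bigl(\Q\setminus\bigcup_{j\ne i}A_j^*\Bigr).
$$
Setting $x_n=0$ shows that $\Delta\le\sum_i\delta_i$. A point outside $\bigcup_{j\ne i}A_j^*$
satisfies every $c_j$ with $j\ne i$ for both values of $x_n$, and one of these values also satisfies
$c_i$. Thus $\Delta\le D_i$ for each $i$, and therefore $\Delta^2\le\sum_i\delta_iD_i$.

Neither $D_i$ nor $H_i=H(B^{i-1})$ depends on $c_i$. Averaging over $c_i$ first, we get from
Lemmas~\ref{lem:loss} and~\ref{lem:nae} that
$$
 \E[\delta_iD_i]=O(n^{1/k})\,\E[(1+H_i)D_i],\qquad \E D_i=O(d\,n^{1/(k-1)}).
$$
Lemma~\ref{lem:hazard} gives $\E e^{H_i/2}\le2$, and the inequality $x\le e^{x/2}$ gives
$H_i\le2\log n+e^{H_i/2}/n$. Since $D_i\le t_*$,
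$$
 \E[(1+H_i)D_i]\le(1+2\log n)\,\E D_i+2t_*/n=O(d\,n^{1/(k-1)}\log n).
$$
Summing over $i$ and averaging over $d$, we obtain
$\E\Delta^2=O(n^{1/k+1/(k-1)}\log n)=O(n^{5/6}\log n)$. Now apply \eqref{eq:ES} and
Proposition~\ref{prop:transfer}.
\end{proof}

\section{Concluding remarks}

\subsection{The logarithm in the abstract theorem}

Theorem~\ref{thm:abstract} cannot itself give a polynomial saving. Let the witnesses be $3^w$
disjoint sets of size $w$. The central values of $p$ form an interval of length $\Theta(1/w)$ near
$1/3$, so $M,V=\Theta(N)$ and $W=\Theta(N/\log N)$. There are no witnesses of size less than $w$,
and a set $A$ with $|A|<w$ has boost at most $|A|p^{w-|A|}$. Both hypotheses therefore hold, the
second vacuously. The polynomial bounds of Theorem~\ref{thm:csp} use additional structure, namely
that a variable lies in $O(1)$ constraints on average and can be blocked only by two or more of
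them.

\subsection{Sharper bounds}

Theorem~\ref{thm:csp}(i) has the same exponent as~\cite{Car2,OAI1}, and so it meets the criterion of
Abbe and Montanari~\cite{AM} for the satisfiability conjecture. It does not reach the optimal order
$\sqrt n$ of~\cite{OAI2,OAI3}, and our variance bound in Section~\ref{sec:nae} exceeds
Zakharov's~\cite{Zak} by a factor $\log n$. By \eqref{eq:ES}, a proof that $\E\Delta^2=O(1)$ would
give the order $\sqrt n$ in all the models considered here.

\end{document}
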